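\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Shell models with fractional noise, $H>1/4$]{Stochastic shell models with multiplicative fractional noise of Hurst parameter $H>1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

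\begin{abstract}
We prove that the GOY and SABRA shell models with a nonlinear multiplicative fractional noise are globally well posed for every Hurst parameter $H\in(1/4,1)$, almost surely and for all initial data of finite energy at once. The noise coefficient has to be smoothing of some order $\delta>1-2H$, so that no smoothing is needed when $H>1/2$. Together with its derivatives it may grow with any power $\kappa<\min\{H,2H-1/2\}$. The proof shows that the noise is a small perturbation of the unforced dynamics during one turnover time, uniformly over the initial data. Examples show that Wong--Zakai approximations can diverge if $\delta<1-2H$, and that under our structural assumptions solutions can explode if $\kappa>\min\{H,2H-1/2\}$.
\end{abstract}

\maketitle

\section{Introduction}

A shell model replaces the velocity of a fluid by complex amplitudes $u_n$, one for each wave number $k_n=k_0\lambda^n$, where $k_0>0$ and $\lambda>1$. With unit viscosity and a multiplicative noise, the equations are
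\begin{equation}\label{shell}
du_n+\big(k_n^2u_n+b_n(u,u)\big)dt=(G(u)d\omega)_n,\qquad n\ge1 .
\end{equation}
Components with index $n\le0$ are set to zero. The standard nonlinearities, with real parameters $a,b$, are
\[
b_n(u,v)=i(ak_{n+1}\bar u_{n+1}\bar v_{n+2}+bk_n\bar u_{n-1}\bar v_{n+1}-ak_{n-1}\bar u_{n-1}\bar v_{n-2}-bk_{n-1}\bar u_{n-2}\bar v_{n-1})
\]
for the GOY model and
\[
b_n(u,v)=-i(ak_{n+1}\bar u_{n+1}v_{n+2}+bk_n\bar u_{n-1}v_{n+1}+ak_{n-1}u_{n-1}v_{n-2}+bk_{n-1}u_{n-2}v_{n-1})
\]
for the SABRA model. Both conserve energy. See \cite{CLT} for the deterministic theory, \cite{BFT} for additive white noise and \cite{BM} for multiplicative It\^o noise.

We take for $\omega$ a trace-class fractional Brownian motion (fBm) with Hurst parameter $H$. The closest earlier result is due to Bessaih, Garrido-Atienza and Schmalfu\ss\ \cite{BGS}. They construct a unique global pathwise solution under three restrictions: $H>1/2$; $G$ is bounded, with two bounded derivatives; and $G$ is smoothing, in that it is defined on the space $V_{-\delta}$ of Section \ref{s2} for some $\delta>1/2$.

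\smallskip

Our main result, Theorem \ref{main}, relaxes all three. Suppose that $G$ is defined on $V_{-\delta}$ and that $G$ and its first $\lfloor1/H\rfloor+1$ derivatives grow at most with the power $\kappa$. We prove global existence and uniqueness, outside a null set independent of the initial datum, whenever
\begin{equation}\label{range}
\tfrac14<H<1,\qquad \delta\ge0,\quad \delta>1-2H,\qquad 0\le\kappa<\kappa_H:=\min\{H,\,2H-\tfrac12\}.
\end{equation}
The range of $H$ is the whole range in which a multidimensional fBm has a canonical rough path lift \cite{CQ}. For $H=1/2$ the theorem gives a stochastic semiflow for the Stratonovich equation. We also treat every deterministic $\beta$-H\"older path with $\beta>1/2$, for $\delta\ge0$ and $\kappa<2\beta-1$. This contains the theorem of \cite{BGS}. In all cases we obtain a dissipative estimate, whatever the intensity of the noise.

Neither threshold in \eqref{range} can be improved. If $\delta<1-2H$, smooth approximations of the GOY and SABRA models can diverge instantly (Theorem \ref{tdelta}). If $\kappa>\kappa_H$, solutions can explode (Theorem \ref{tkappa}). For $H>1/2$ the explosion occurs in the GOY and SABRA models themselves. For $H\le1/2$ we prove it only for another nonlinearity satisfying our structural assumption. We do not decide the endpoint cases $\delta=1-2H$ and $\kappa=\kappa_H$. Nor do we decide whether, for $H>1/2$, faster growth is admissible when the derivatives of $G$ are bounded.

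\smallskip

The exponent $\kappa_H$ can be understood as follows. A solution of size $R$ has a turnover time of order $1/R$, during which it travels a distance of order $R$. Hence $G(u)$ has size $R^\kappa$ and may oscillate $R$ times. Estimates based only on the H\"older norm of $\omega$ add up the contributions of these oscillations. They give $R^{\kappa+1-2H}$, which is useless for $H\le1/2$. Along a fixed unforced orbit, however, the noise integral is Gaussian and has size $R^{\kappa-\kappa_H}$. Only $O(\log R)$ shells are active, so $\exp(O(\log^2R))$ orbits approximate all others, and the Gaussian bound holds for all of them at once. A discrete sewing argument transfers it to the true solution. The noise therefore changes the norm by $R^{-\eps}$ per turnover time, which is less than viscosity removes.

\smallskip

General non-explosion results do not cover \eqref{shell}. Those of \cite{RS,HN} concern drifts of linear growth. Li and Ying \cite{LY} allow unbounded noise coefficients and superlinear drifts (see also \cite{Ying}), but for multiplicative noise their drift must be subquadratic. The growth condition in the variational theory of \cite{BW} for Young noise also excludes the quadratic term. Linear fractional noise is treated in \cite{CG} and rough transport noise in \cite{HLN}. Esquivel and Weber \cite{EW} construct a flow for the Allen--Cahn equation with multiplicative noise, where the nonlinearity is strongly damping. Even for Brownian noise, existence for each initial datum does not imply existence for all data at once \cite{LS}, and a fast rotation can be the obstruction \cite{CES}.

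We use several known ideas. Solutions are defined by Davie's local expansions \cite{Davie}, which we treat as approximate flows as in \cite{Bai}. The combination of Gaussian estimates on a net with a deterministic Young-type argument comes from the theory of regularization by noise \cite{Davie07,CaGu}. Our explosive examples use the change of variables of Doss and Sussmann \cite{Sus}, and one of them uses a quadratic ``pump'' as in \cite{Tao}.

\smallskip

Section \ref{s2} fixes the functional setting and Section \ref{s3} describes the noise. Solutions are defined in Section \ref{s4} and constructed locally in Section \ref{s5}. Section \ref{s6} proves the main theorem. Section \ref{s7} contains the examples, and three technical proofs are deferred to Section \ref{s8}. The letter $c$ denotes positive constants that may vary, and which never depend on the large parameter $R$ or on the initial datum.

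\section{Preliminaries}\label{s2}

\subsection{Spaces and operators}
For $\sigma\in\RR$ let $V_\sigma$ be the real Hilbert space of complex sequences with
\[
\|u\|_\sigma^2=\sum_{n\ge1}k_n^{4\sigma}|u_n|^2<\infty .
\]
We write $V=V_0$ and $\|\cdot\|=\|\cdot\|_0$, and $e_n$ for the unit sequences. Put $(\Lambda u)_n=k_n^2u_n$, $A=-\Lambda$ and $S(t)=e^{tA}$. For $\sigma\ge0$, and $\sigma\le1$ in the second inequality,
\begin{equation}\label{semi}
\|\Lambda^\sigma S(t)\|_{L(V)}\le ct^{-\sigma},\qquad \|\Lambda^{-\sigma}(S(t)-{\rm id})\|_{L(V)}\le ct^\sigma .
\end{equation}
With $B=-(b_n)_{n\ge1}$, the system \eqref{shell} becomes
\begin{equation}\label{eq}
du=(Au+B(u,u))dt+G(u)d\omega .
\end{equation}
We need only the following properties of $B$. They hold for the GOY and SABRA models \cite[Section 2]{BGS}.

\smallskip
\noindent{\bf Assumption (B)} The map $B$ is real bilinear, $(B(u,v),v)_V=0$ for $u,v\in V_{1/2}$, and
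\begin{gather*}
\|B(u,v)\|+\|B(v,u)\|\le c\|u\|_{1/2}\|v\|,\\
\|B(u,v)\|_{-1/2}\le c\|u\|\|v\|,\qquad \|B(u,v)\|_{1/2}\le c\|u\|_{1/2}\|v\|_{1/2}.
\end{gather*}

By the usual Galerkin argument \cite{CLT}, the unforced equation has for each $x\in V$ a unique global solution $\phi_x$, continuous in $V$, and
\begin{equation}\label{energy}
\|\phi_x(t)\|^2+2\int_0^t\|\phi_x(r)\|_{1/2}^2dr=\|x\|^2 .
\end{equation}

Throughout, $\alpha$ is the H\"older exponent of the noise and
\begin{equation}\label{par}
\tfrac14<\alpha<1,\qquad N=\lfloor1/\alpha\rfloor,\qquad \delta\ge0,\qquad 2\alpha+\delta>1 .
\end{equation}
Our assumption on $G$ will persist when $\delta$ is decreased, and the notion of solution will not involve $\delta$. So we may and do take $\delta<1/2$ in the proofs. Put $\gamma=1/2$ if $\alpha>1/2$, and otherwise fix $\gamma\in(1-\alpha,\alpha+\delta)$. In both cases
\[
\tfrac12\le\gamma\le\tfrac12+\delta,\qquad 0<\gamma-\delta<\alpha,\qquad \theta:=\min\{\alpha+\gamma,(N+1)\alpha\}>1 .
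\]

For a path $y$ we write $y_{s,t}=y(t)-y(s)$. We denote by $\|y\|_C$ its supremum norm in $V$, by $\tn{y}_\alpha$ its H\"older seminorm in $V$, and by $\Var(y;I)$ its total variation on an interval $I$. Its $1/\gamma$-variation in $V_{-\delta}$ is
\[
[y]_I=\sup\Big(\sum_j\|y_{t_j,t_{j+1}}\|_{-\delta}^{1/\gamma}\Big)^\gamma,
\]
where the supremum runs over the partitions of $I$. We abbreviate $[y]_{s,t}=[y]_{[s,t]}$ and put $\|y\|_*=\|y\|_C+[y]$.

Let $(S*f)(t)=\int_0^tS(t-r)f(r)dr$. For $z\in C^\alpha([0,\tau];V)$ we define, by parts,
\[
\cL z(t)=\int_0^tS(t-r)dz(r):=S(t)z_{0,t}+\int_0^t\Lambda S(t-r)z_{r,t}\,dr .
\]

\begin{lemma}\label{lin}
On $[0,\tau]$ with $\tau\le1$, and for $z(0)=0$, the following paths are continuous in $V$ and satisfy
\begin{gather*}
\|S(\cdot)x\|_*\le c\|x\|,\qquad \|S*f\|_*\le c\|f\|_{L^1(V)},\qquad \|S*f\|_*\le c\tau^{1/2}\|f\|_{L^\infty(V_{-1/2})},\\
\|\cL z\|_C+\|\cL z-z\|_*\le c\tau^\alpha\tn{z}_\alpha .
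\end{gather*}
\end{lemma}

The proof is given in Section \ref{s8}.

\subsection{Sewing}
A \emph{control} is a continuous superadditive function $\varpi(s,t)\ge0$, $s\le t$, vanishing on the diagonal. Examples are $t-s$, $[y]_{s,t}^{1/\gamma}$ and $\Var(y;[s,t])$ for continuous $y$. We call $F$ a \emph{gauge} if $F^{1/\theta}$ is a control. If $\varpi_1,\varpi_2$ are controls, $a_1,a_2\ge0$ and $a_1+a_2\ge\theta$, then $\varpi_1^{a_1}\varpi_2^{a_2}$ is a gauge. A sum of a fixed number of gauges is comparable to a gauge.

A $V$-valued function $\rho_{s,t}$ is \emph{negligible} if $\|\rho_{s,t}\|\le\varpi(s,t)^{\theta'}$ for some control $\varpi$ and some $\theta'>1$. Put $\partial\rho_{s,r,t}=\rho_{s,t}-\rho_{s,r}-\rho_{r,t}$ for $s\le r\le t$. The sewing lemma, in the form given by Young's point removal argument \cite{Young,FV}, states that if $\rho$ is negligible and $\|\partial\rho_{s,r,t}\|\le F(s,t)$ for a gauge $F$, then $\|\rho_{s,t}\|\le c_\theta F(s,t)$.

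\begin{lemma}\label{sew}
Let $\rho$ be negligible on $I$, let $F$ be a gauge, and suppose that
\[
\|\partial\rho_{s,r,t}\|\le\frac1{2c_\theta}\Big(\frac{t-s}{|I|}\Big)^\alpha\|\rho_{s,r}\|+F(s,t).
\]
Then $\|\rho_{s,t}\|\le2c_\theta F(s,t)$.
\end{lemma}

\begin{proof}
Since $\alpha+\theta'\ge\theta$, the right hand side is bounded by a gauge. By the sewing lemma, $\|\rho\|\le F_1$ for some gauge $F_1$. For $\eps>0$ put $F_\eps=(F^{1/\theta}+\eps F_1^{1/\theta})^\theta$, and let $M<\infty$ be the least constant with $\|\rho\|\le MF_\eps$. The sewing lemma gives $M\le M/2+c_\theta$. Let $\eps\to0$.
\end{proof}

\section{The noise and its integrals}\label{s3}

Let $U$ be a separable Hilbert space and $U^{\otimes k}$ its Hilbert tensor powers. For a Lipschitz path $\omega$ in $U$ put
\[
\omega^{(k)}_{s,t}=\int_{s<r_1<\dots<r_k<t}d\omega(r_1)\otimes\dots\otimes d\omega(r_k).
\]
A (geometric) \emph{rough path} $\bom=(\omega^{(1)},\dots,\omega^{(N)})$ on $[0,T]$ is a limit of such families in the norms $\sup_{s<t}\|\omega^{(k)}_{s,t}\|/(t-s)^{k\alpha}$. We write $\tn{\bom}$ for the maximum over $k$ of the $k$-th roots of these norms. Chen's relation $\omega^{(k)}_{s,t}=\sum_{i=0}^k\omega^{(i)}_{s,r}\otimes\omega^{(k-i)}_{r,t}$ holds, and the symmetric part of $\omega^{(2)}_{s,t}$ is $\frac12\omega_{s,t}\otimes\omega_{s,t}$. If $\beta>\alpha>1/2$, every $\beta$-H\"older path is a rough path.

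A trace-class fBm is a process $\omega=\sum_iq_i^{1/2}\zeta_i\mathbf e_i$, where $(\mathbf e_i)$ is an orthonormal basis of $U$, $\sum_iq_i<\infty$, and the $\zeta_i$ are independent real fBms. Let $1/4<\alpha<H$. By \cite{CQ} and \cite[Chapter 15]{FV}, the iterated integrals of the dyadic piecewise linear approximations of $(\zeta_{i_1},\dots,\zeta_{i_k})$ converge in the $k\alpha$-H\"older norm, with convergence of all moments. The law of the norm $\Xi_{i_1\dots i_k}$ of the limit depends only on which indices coincide. Moreover,
\[
\sup_{s<t}\frac{\|\omega^{(k)}_{s,t}\|^2}{(t-s)^{2k\alpha}}\le\sum_{i_1,\dots,i_k}q_{i_1}\cdots q_{i_k}\Xi_{i_1\dots i_k}^2,
\]
and the same inequality applies to the approximation errors. Thus $\omega$ almost surely has a lift $\bom$, the norm $\tn{\bom}$ has all moments, and the dyadic approximations converge to $\bom$ in probability.

The next lemma compares the deterministic and the Gaussian size of a Riemann--Stieltjes integral with an oscillating integrand. Here $L_2(U,V)$ is the space of Hilbert--Schmidt operators.

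\begin{lemma}\label{gauss}
Let $f:[s,t]\to L_2(U,V)$ be continuous and deterministic, with $\|f\|\le F$. Suppose that $[s,t]$ is a union of $n$ intervals, on each of which $f$ has total variation at most $F$.

{\rm(i)} For every $\alpha$-H\"older path, $\|\int_s^tfd\omega\|\le cF\tn{\omega}_\alpha(t-s)^\alpha n^{1-\alpha}$.

{\rm(ii)} For a trace-class fBm with $H\in(0,1)$ and all $\ell>0$,
\[
\mathbb P\Big(\Big\|\int_s^tfd\omega\Big\|>c\,\ell\,F(t-s)^Hn^{(1/2-H)_+}\Big)\le2e^{-\ell^2}.
\]
\end{lemma}

\begin{proof}
For (i), integrate by parts on each of the $n$ intervals and use H\"older's inequality.

For (ii), recall that a centered Gaussian vector $X$ in a Hilbert space satisfies $\mathbb E\exp(\|X\|^2/(4\mathbb E\|X\|^2))\le2$. So it suffices to estimate the second moment. For $H\ge1/2$ the increments of $\zeta_i$ are nonnegatively correlated, and the second moment is at most $cF^2(t-s)^{2H}$. For $H<1/2$ and a real integrand $g$, extended by zero, we have
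\begin{equation}\label{gag}
\mathbb E\Big(\int g\,d\zeta_i\Big)^2=c_H\iint_{\RR^2}\frac{|g(r)-g(r')|^2}{|r-r'|^{2-2H}}\,dr\,dr' .
\end{equation}
The extension of $f$ by zero satisfies $\int\|f(r+h)-f(r)\|^2dr\le cF^2\min\{t-s,n|h|\}$. Summing \eqref{gag} over the coordinates bounds the second moment by
\[
cF^2\int_\RR\min\{t-s,n|h|\}\,|h|^{2H-2}dh=cF^2(t-s)^{2H}n^{1-2H}.\qedhere
\]
\end{proof}

\section{Definition of a solution}\label{s4}

\noindent{\bf Assumption (G)} The map $G:V_{-\delta}\to L_2(U,V)$ is $N+1$ times continuously Fr\'echet differentiable, and for some $\kappa\ge0$
\[
\|D^jG(u)\|\le c_G(1+\|u\|_{-\delta})^\kappa,\qquad 0\le j\le N+1 .
\]

Define $G_1=G$ and $G_{k+1}(x)(\xi\otimes\xi')=(DG_k(x)[G(x)\xi])\xi'$ for $\xi\in U$ and $\xi'\in U^{\otimes k}$. Then $G_{k+1}(x)$ is Hilbert--Schmidt, with norm at most $c\|DG_k(x)\|\|G(x)\|$. The Euler increment and its defect are
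\[
\Gamma_{s,t}(x)=\sum_{k=1}^NG_k(x)\omega^{(k)}_{s,t},\qquad \Delta_{s,r,t}(x)=\Gamma_{s,r}(x)+\Gamma_{r,t}(x+\Gamma_{s,r}(x))-\Gamma_{s,t}(x).
\]

\begin{definition}\label{def}
A path $u\in C([0,T];V)$ is a solution of \eqref{eq} with initial datum $u^0$ if there is $z\in C^\alpha([0,T];V)$ with $z(0)=0$ such that
\begin{equation}\label{mild}
u=S(\cdot)u^0+S*B(u,u)+\cL z
\end{equation}
and $\rho_{s,t}:=z_{s,t}-\Gamma_{s,t}(u(s))$ is negligible. Solutions on other intervals are defined by translation.
\end{definition}

The path $z$ is the limit of the sums $\sum_j\Gamma_{t_j,t_{j+1}}(u(t_j))$, and it represents $\int G(u)d\omega$. We always write $y=u-z$. By Lemma \ref{lin}, $[y]<\infty$.

\begin{remark}\label{rem}\rm
For Lipschitz $\omega$, a classical mild solution is a solution in this sense, because $\|\rho_{s,t}\|\le c(t-s)([u]_{s,t}+t-s)$. For $\alpha>1/2$, $z$ is the Young integral of $G(u)$, and \eqref{mild} is the mild formulation of \cite{BGS}. In that case the three terms of \eqref{mild} belong to $L^2(0,T;V_{1/2})$. By the estimates in the proof of Lemma \ref{lin}, they also belong to $C^{\beta_0}([0,T];V_{-\delta_0})$ for $1/2<\beta_0\le\min\{\alpha,\delta_0\}$. So our solutions have the regularity required in \cite{BGS}.
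\end{remark}

For the rest of this section we suppose that
\begin{equation}\label{bdd}
\|D^jG\|\le K\quad(0\le j\le N+1),\qquad K\tn{\bom}\le L,
\end{equation}
and we put $\eta_{s,t}=L(t-s)^\alpha$ and $\eta_I=L|I|^\alpha$. If $\tilde\bom$ is a second rough path satisfying \eqref{bdd}, we let $d$ be the least number with $K^k\|\omega^{(k)}_{s,t}-\tilde\omega^{(k)}_{s,t}\|\le d\,\eta_{s,t}^k$ for all $k,s,t$. The constants below do not depend on $K$ or $L$.

\begin{lemma}\label{euler}
If $\eta=\eta_{s,t}\le1$, then, as maps from $V_{-\delta}$ to $V$,
\begin{gather*}
\|\Gamma_{s,t}\|_{C^2_b}\le c\eta,\qquad \|\Gamma_{s,t}-G\omega_{s,t}\|_{C^1_b}\le c\eta^2,\qquad \|\Delta_{s,r,t}\|_{C^1_b}\le c\eta^{N+1},\\
\|\Gamma_{s,t}-\tilde\Gamma_{s,t}\|_{C^1_b}\le cd\eta,\qquad \|\Delta_{s,r,t}-\tilde\Delta_{s,r,t}\|_{C_b}\le cd\eta^{N+1}.
\end{gather*}
\end{lemma}

This is proved in Section \ref{s8}. It yields the three estimates of the integral that we need.

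\begin{lemma}\label{int}
There is $c_0>0$ such that the following holds for every solution $u$ on an interval $I=[s_0,t_0]$ with $\eta_I\le c_0$.

{\rm(i)} $\|\rho_{s,t}\|\le c\eta_{s,t}([y]_{s,t}+\eta_{s,t}^N)$, and hence $\|z_{s,t}\|\le c\eta_{s,t}(1+[y]_{s,t})$.

{\rm(ii)} If $\tilde u$ is a solution on $I$ driven by $\tilde\bom$, then
\[
\|z_{s,t}-\tilde z_{s,t}\|\le c\eta_{s,t}\big([y-\tilde y]_I+(1+[\tilde y]_I)(\|u-\tilde u\|_C+d)\big).
\]

{\rm(iii)} If $\phi:I\to V$ is continuous with $\Var(\phi;I)\le1$, and $\xi\in V$, then
\[
\Big\|z_{s_0,t_0}-\int_IG(\phi+\xi)d\omega\Big\|\le c\eta_IE,\qquad E:=\eta_I+[y-\phi]_I+\|u(s_0)-\phi(s_0)-\xi\| .
\]
\end{lemma}

\begin{proof}
Fix $s\le r\le t$. Put $\eta=\eta_{s,t}$, $\bar u=u(s)+\Gamma_{s,r}(u(s))$ and $w=u(r)-\bar u=y_{s,r}+\rho_{s,r}$. Then
\begin{equation}\label{drho}
\partial\rho_{s,r,t}=\Gamma_{r,t}(\bar u+w)-\Gamma_{r,t}(\bar u)+\Delta_{s,r,t}(u(s)).
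\end{equation}

(i) By Lemma \ref{euler}, $\|\partial\rho_{s,r,t}\|\le c\eta\|\rho_{s,r}\|+c\eta[y]_{s,t}+c\eta^{N+1}$. The last two terms are gauges, so Lemma \ref{sew} applies if $c_0$ is small.

(ii) Put $D=\|u-\tilde u\|_C+d$. The first two terms on the right of \eqref{drho} equal $Mw$, where
\[
M=\int_0^1D\Gamma_{r,t}((1-\sigma)\bar u+\sigma u(r))\,d\sigma .
\]
Lemma \ref{euler} gives $\|M\|\le c\eta$ and $\|M-\tilde M\|\le c\eta D$, and (i) gives $\|\tilde w\|_{-\delta}\le c([\tilde y]_{s,t}+\eta^N)$. Therefore
\[
\|\partial(\rho-\tilde\rho)_{s,r,t}\|\le c\eta\|\rho_{s,r}-\tilde\rho_{s,r}\|+c\eta[y-\tilde y]_{s,t}+c\eta([\tilde y]_{s,t}+\eta^N)D .
\]
Apply Lemma \ref{sew} and add the bound $\|\Gamma_{s,t}(u(s))-\tilde\Gamma_{s,t}(\tilde u(s))\|\le c\eta D$.

(iii) By (i), $\|u-\phi-\xi\|_{-\delta}\le cE$ on $I$. Hence $\|\bar u-\phi(s)-\xi\|_{-\delta}\le cE$. The function
\[
\hat\rho_{s,t}=\int_s^tG(\phi+\xi)d\omega-G(\phi(s)+\xi)\omega_{s,t}
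\]
is negligible, and $\partial\hat\rho_{s,r,t}=(G(\phi(r)+\xi)-G(\phi(s)+\xi))\omega_{r,t}$. Replacing $w$ by $\phi_{s,r}$ in \eqref{drho} causes an error of at most $c\eta([y-\phi]_{s,t}+\|\rho_{s,r}\|)$. By Lemma \ref{euler},
\[
\|\Gamma_{r,t}(\bar u+\phi_{s,r})-\Gamma_{r,t}(\bar u)-\partial\hat\rho_{s,r,t}\|\le c\eta E\|\phi_{s,r}\| .
\]
Using (i) for $\rho_{s,r}$, we obtain
\[
\|\partial(\rho-\hat\rho)_{s,r,t}\|\le c\eta\big([y-\phi]_{s,t}+E\Var(\phi;[s,t])+\eta^N\big).
\]
So $\|\rho_{s_0,t_0}-\hat\rho_{s_0,t_0}\|\le c\eta_IE$ by the sewing lemma. Finally, $\Gamma_{s_0,t_0}(u(s_0))$ differs from $G(\phi(s_0)+\xi)\omega_{s_0,t_0}$ by at most $c\eta_IE$.
\end{proof}

Restrictions of solutions are solutions. By \eqref{drho}, solutions on adjacent intervals can be concatenated.

\section{Local solutions}\label{s5}

\begin{prop}\label{loc}
Assume {\bf(B)}, \eqref{par} and \eqref{bdd}. There is $c_1>0$ with the following property. Let $R\ge1$, $\|u^0\|\le R$ and
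\[
\eps:=R(Lh^\alpha+Rh^{1/2})\le c_1 .
\]
Then \eqref{eq} has a unique solution on $[0,h]$, and $\|u-S(\cdot)u^0\|_C\le c\eps$. For two such sets of data, $\|u-\tilde u\|_C\le c(\|u^0-\tilde u^0\|+d)$.
\end{prop}

\begin{proof}
Let $u$ be a solution on $[0,h']$, $h'\le h$, with $\|u\|_C\le2R$. Lemmas \ref{lin} and \ref{int}(i) give
\[
[y]\le c(R+h^{1/2}R^2+h^\alpha\tn z_\alpha),\qquad \tn z_\alpha\le cL(1+[y]).
\]
For small $c_1$ it follows that $[y]\le cR$, $\tn z_\alpha\le cLR$ and $\|u-S(\cdot)u^0\|_C\le c\eps\le1/2$. By continuity, these bounds hold without the hypothesis $\|u\|_C\le2R$.

For two solutions put $D=\|u-\tilde u\|_C+[y-\tilde y]$. Lemmas \ref{lin} and \ref{int}(ii) give
\[
D\le c\big(\|u^0-\tilde u^0\|+Rh^{1/2}D+h^\alpha\tn{z-\tilde z}_\alpha\big),\qquad \tn{z-\tilde z}_\alpha\le cLR(D+d).
\]
Hence $D\le c(\|u^0-\tilde u^0\|+d)$. This proves stability and uniqueness.

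For a Lipschitz path, the contraction principle in $C([0,h'];V)$ gives a classical mild solution, which persists as long as it stays bounded. By the first step it exists on $[0,h]$. Now approximate $\bom$ by Lipschitz paths. We may assume that they satisfy \eqref{bdd} with $2L$, after decreasing $c_1$. By the second step, $u$, $y$ and $z$ converge in $\|\cdot\|_C$, $\|\cdot\|_*$ and $C^\alpha$ respectively. Equation \eqref{mild} and the bound on $\rho$ in Lemma \ref{int}(i) pass to the limit.
\end{proof}

Under {\bf(G)}, multiply $G$ by a smooth cutoff function of $\|u\|_{-\delta}/R$. This gives a map $G^R$ which equals $G$ near the ball $\{\|u\|\le3R\}$ and satisfies the first part of \eqref{bdd} with $K=K_R\le cR^\kappa$. Iterating Proposition \ref{loc} yields the following.

\begin{corollary}\label{max}
Assume {\bf(B)}, {\bf(G)} and \eqref{par}. For every rough path and every $u^0\in V$ there is a unique maximal solution. It is unbounded in $V$ if its lifetime is finite. If it exists on $[0,T]$, then so do the solutions for nearby $(u^0,\bom)$, and they depend Lipschitz continuously on $(u^0,\bom)$ in $C([0,T];V)$. For fixed $B$ and $G$, the size of the neighborhood and the Lipschitz constant depend only on $T$ and on bounds for $\|u\|_C$ and $\tn{\bom}$.
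\end{corollary}

\section{Construction of global solutions}\label{s6}

We assume {\bf(B)}, {\bf(G)} and one of the following.
\begin{itemize}
\item[(I)] $\omega$ is a trace-class fBm, $N=\lfloor1/H\rfloor$, and \eqref{range} holds.
\item[(II)] $\omega$ is any locally $\beta$-H\"older path in $U$ with $\beta\in(1/2,1]$, and $N=1$, $\delta\ge0$, $\kappa<2\beta-1$.
\end{itemize}
Put $\vartheta=(1/2-\alpha)_+$ in case (I) and $\vartheta=1-\alpha$ in case (II). Choose $\alpha$ below $H$, respectively $\beta$, and so close to it that \eqref{par} holds and
\[
4\eps:=\alpha-\vartheta-\kappa>0 .
\]
Note that $\alpha+\vartheta\ge1/2$. Fix $T>0$ and consider the noise on $[0,T+2]$. Below, $R$ is an integer larger than a deterministic constant, which we increase finitely many times without comment. Set
\[
L=R^{\kappa+\eps},\qquad h=R^{-20}.
\]

Let $m$ be the least integer with $k_m^2\ge R^{21}$, so that $m\le c\log R$. Let $\cN$ be the set of $x\in V$ with $\|x\|\le2R$, with $x_n=0$ for $n>m$, and with all real and imaginary parts in $R^{-3}\ZZ$. Then
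\[
\#\cN\le\exp(c\log^2R).
\]

Suppose that $K_R\tn{\bom}\le L$ and $\|u(s)\|\le2R$. Since $L\le R$ and $\alpha>1/4$, Proposition \ref{loc} continues $u$ to $[s,s+2h]$ with
\begin{equation}\label{crude}
\|u(t)-S(t-s)u(s)\|\le R^{-2}.
\end{equation}
For $t\ge s+h$, the shells $n>m$ of $S(t-s)u(s)$ have norm at most $2Re^{-R}$. Rounding the other shells towards zero, we see that for each $t\in[s+h,s+2h]$
\begin{equation}\label{round}
\|u(t)-x\|\le2R^{-2}\quad\text{for some $x\in\cN$ with }\|x\|\le\|u(s)\| .
\end{equation}

For $x\in\cN$ with $\|x\|\le R$, define the \emph{turnover time} $\tau_x$ as the largest $\tau\le1/R$ such that
\[
\int_0^\tau\|\phi_x(r)\|_{1/2}\,dr\le1 .
\]
Put $\mu=\min\{1/2,k_1^2/4\}$.

\begin{lemma}\label{orbit}
We have $\|\phi_x(\tau_x)\|\le(1-2\mu/R)\|x\|$ and $\Var(\phi_x;[0,\tau_x])\le cR\log R$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_x$ and $\tau=\tau_x$. If $\tau=1/R$, the first claim follows from $\|\phi(t)\|\le e^{-k_1^2t}\|x\|$. Otherwise the Cauchy--Schwarz inequality gives $\int_0^\tau\|\phi\|_{1/2}^2dr\ge1/\tau\ge\|x\|^2/R$, and the claim follows from \eqref{energy}.

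Put $f=B(\phi,\phi)$. By {\bf(B)} and \eqref{energy}, $\int_0^\tau\|f\|dr\le cR$ and $\int_0^\tau\|f\|_{1/2}dr\le cR^2$. Splitting the integral at $t=k_m^{-2}$ and using \eqref{semi}, we get
\[
\int_0^1\|\Lambda S(t)\xi\|dt\le ck_m^{-1}\|\xi\|_{1/2}+c\log R\,\|\xi\| .
\]
Apply this to $\xi=x$, where $\|x\|_{1/2}\le k_mR$, and to $\xi=f(r)$. Since $\phi=S(\cdot)x+S*f$, we obtain $\int_0^\tau\|\Lambda\phi\|dt\le cR\log R$. Finally, $\dot\phi=-\Lambda\phi+f$.
\end{proof}

For each such $x$, fix a partition $0=t_0<\dots<t_n=\tau_x$ with $n\le cR\log R$, such that $\phi_x$ has total variation at most $1$ on each cell. Put
\[
W_{ij}=L(t_j-t_i)^\alpha(j-i)^\vartheta .
\]
The function $W_{ij}^2$ is superadditive, because $2\alpha+2\vartheta\ge1$. The choice of $\eps$ gives
\begin{equation}\label{small}
W_{ij}\le LR^{-\alpha}n^\vartheta\le R^{-2\eps}.
\end{equation}
For $s_0\in h\NN$ with $s_0\le T+1$, consider the integrals
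\[
X_{ij}(\xi)=\int_{t_i}^{t_j}G^R(\phi_x(r)+\xi)\,d\omega(s_0+r),\qquad \xi\in\cN_x:=\{x'-\phi_x(t_l):x'\in\cN,\ 0\le l\le n\}.
\]
We call $R$ \emph{good} if $K_R\tn{\bom}\le L$ and if, for all $s_0$, $x$, $i<j$ and $\xi,\xi'\in\cN_x$,
\begin{equation}\label{good}
\|X_{ij}(\xi)\|\le W_{ij},\qquad \|X_{ij}(\xi)-X_{ij}(\xi')\|\le W_{ij}\|\xi-\xi'\|_{-\delta}.
\end{equation}

\begin{lemma}\label{lgood}
There is $R_0<\infty$ such that every $R\ge R_0$ is good. In case {\rm(I)} this holds almost surely, and $R_0$ has moments of all orders.
\end{lemma}

\begin{proof}
The integrands in \eqref{good} satisfy the hypothesis of Lemma \ref{gauss} with $j-i$ intervals, and with $F=cR^\kappa$ and $F=cR^\kappa\|\xi-\xi'\|_{-\delta}$ respectively. In case (II), part (i) of that lemma gives \eqref{good} for large $R$.

In case (I), part (ii) shows that each inequality in \eqref{good} fails with probability at most $2\exp(-R^{2\eps}/c)$. There are at most $\exp(c\log^2R)$ inequalities. Since $\tn{\bom}$ has all moments, the probability that $R$ is not good decays faster than any power of $R$.
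\end{proof}

The next lemma is the central step. It shows that the solution follows an unforced orbit for a whole turnover time.

\begin{lemma}\label{key}
Let $R$ be good and let $s_0$ and $x$ be as above. Let $u$ be a solution on $[s_0-h,s_0]$ with $\|u\|_C\le R+1$ and $\|u(s_0)-x\|\le2R^{-2}$. Then $u$ extends up to time $s_0+\tau_x$, and
\[
\|u(s_0+t)-\phi_x(t)\|\le R^{-\eps},\qquad 0\le t\le\tau_x .
\]
\end{lemma}

\begin{proof}
Translate time so that $s_0=0$, and put $\phi=\phi_x$ and $v=u-\phi$. Let $t^*\le\tau_x$ be such that $u$ exists on $[0,t^*]$ and $\|v\|\le1$ there. By continuity and Corollary \ref{max}, it suffices to show that $\|v\|\le R^{-\eps}$ on $[0,t^*]$. On this interval $u$ solves the equation with $G^R$. Take $z(0)=0$, put $\hat y=v-z=y-\phi$, and consider the finite quantities
\[
Y=\|v\|_C+[\hat y],\qquad Z=R^{-\alpha}\tn z_\alpha,\qquad P=\sup\Big(\sum_p\|z_{t_{l_p},t_{l_{p+1}}}\|^2\Big)^{1/2}.
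\]
All are taken on $[0,t^*]$, and the supremum runs over increasing sequences of grid points.

(i) \emph{The drift.} We have
\[
v=S(\cdot)v(0)+S*\big(B(\phi,v)+B(v,\phi)\big)+S*B(v,v)+\cL z .
\]
By {\bf(B)}, Lemma \ref{lin} and $\|v\|\le1$,
\[
\|v(t)\|\le c(R^{-2}+Z+R^{-1/2}\|v\|_C)+c\int_0^t\|\phi\|_{1/2}\|v\|dr .
\]
Since $\int_0^{\tau_x}\|\phi\|_{1/2}dr\le1$, Gronwall's lemma gives $\|v\|_C\le c(R^{-2}+Z)$. Another application of Lemma \ref{lin} then gives
\begin{equation}\label{Y}
Y\le c(R^{-2}+Z).
\end{equation}

(ii) \emph{Single cells.} Let $I_l=[t_l,t_{l+1}]$. By \eqref{small}, $\eta_{I_l}=W_{l,l+1}\le c_0$. So Lemma \ref{int}(i) gives
\begin{equation}\label{cell}
\|z_{s,t}\|\le c(1+Y)L(t-s)^\alpha,\qquad s,t\in I_l\cap[0,t^*].
\end{equation}
For $t_l\le t^*$, apply \eqref{round} on $[t_l-h,t_l]$. This gives $\xi_l\in\cN_x$ with $\|\xi_l-v(t_l)\|\le2R^{-2}$. By Lemma \ref{int}(iii), for $t_{l+1}\le t^*$,
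\[
\|z_{t_l,t_{l+1}}-X_{l,l+1}(\xi_l)\|\le cW_{l,l+1}\big(W_{l,l+1}+[\hat y]_{I_l}+R^{-2}\big).
\]
As $1/\gamma\le2$, we have $\sum_l[\hat y]_{I_l}^2\le Y^2$. The Cauchy--Schwarz inequality and the superadditivity of $W^2$ now give, for $t_i<t_j\le t^*$,
\begin{equation}\label{sum1}
\Big\|z_{t_i,t_j}-\sum_{l=i}^{j-1}X_{l,l+1}(\xi_l)\Big\|\le c(1+Y)W_{ij}.
\end{equation}

(iii) \emph{Many cells.} Let $Q$ be the $2$-variation of the finite sequence $(\xi_l)$ in $V_{-\delta}$. Since $v=z+\hat y$, we have $Q\le c(P+Y+n^{1/2}R^{-2})$.

For indices $i=l_0<\dots<l_{k+1}=j$ with $k\ge1$, consider the sum $\sum_{p=0}^kX_{l_pl_{p+1}}(\xi_{l_p})$. By \eqref{good}, deleting an interior index $l_p$ changes it by at most
\[
W_{l_pl_{p+1}}\|\xi_{l_p}-\xi_{l_{p-1}}\|_{-\delta}.
\]
These $k$ numbers add up to at most $W_{ij}Q$, so one of them is at most $W_{ij}Q/k$. Deleting all interior indices one at a time in this way, we get
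\[
\Big\|\sum_{l=i}^{j-1}X_{l,l+1}(\xi_l)-X_{ij}(\xi_i)\Big\|\le(1+\log n)QW_{ij}.
\]
Together with \eqref{good} and \eqref{sum1}, this yields
\begin{equation}\label{grid}
\|z_{t_i,t_j}\|\le c\,\Theta\,W_{ij},\qquad \Theta:=1+(P+Y)\log R .
\end{equation}

(iv) \emph{Conclusion.} By \eqref{grid}, superadditivity and \eqref{small}, $P\le c\Theta R^{-2\eps}$. Split an arbitrary interval $[s,t]\subset[0,t^*]$ at its first and last grid points, if it has any. Then \eqref{cell} and \eqref{grid} give $\|z_{s,t}\|\le c\Theta Ln^\vartheta(t-s)^\alpha$, and so $Z\le c\Theta R^{-2\eps}$. With \eqref{Y} we arrive at
\[
P+Y\le cR^{-2\eps}\big(1+(P+Y)\log R\big).
\]
For large $R$ this implies $Y\le cR^{-2\eps}\le R^{-\eps}$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Assume {\bf(B)}, {\bf(G)} and either {\rm(I)} or {\rm(II)}. Then the following holds, in case {\rm(I)} on one event of probability one. For every $s\ge0$ and every $u^0\in V$, equation \eqref{eq} has a unique solution on $[s,\infty)$ with $u(s)=u^0$. For each $T>s$, the map $u^0\mapsto u\in C([s,T];V)$ is Lipschitz continuous on bounded sets, and
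\begin{equation}\label{diss}
\|u(t)\|\le2e^{-\mu(t-s)}\|u^0\|+\mathcal R_T,\qquad s\le t\le T .
\end{equation}
Here $\mu=\min\{1/2,k_1^2/4\}$, and $\mathcal R_T<\infty$ is independent of $s$ and $u^0$. In case {\rm(I)}, $\mathcal R_T$ has moments of all orders.

Moreover, the solutions driven by the dyadic piecewise linear approximations of $\omega$ converge to $u$ in $C([s,T];V)$, uniformly for bounded $u^0$. In case {\rm(I)} this convergence holds in probability.
\end{theorem}

\begin{proof}
It suffices to consider integer $T$. Let $R=\max\{R_0,\lceil\|u^0\|\rceil\}$. Suppose that $u$ has been constructed up to a time $\sigma_k\le T$ with $\|u(\sigma_k)\|\le R$, starting from $\sigma_0=s$.

Choose $s_0\in h\NN\cap[\sigma_k+h,\sigma_k+2h]$. By \eqref{crude} and \eqref{round}, $u$ extends up to $s_0$, and there is $x\in\cN$ with $\|x\|\le\|u(\sigma_k)\|$ and $\|u(s_0)-x\|\le2R^{-2}$. Lemma \ref{key} extends $u$ up to $\sigma_{k+1}=s_0+\tau_x$. On $[\sigma_k,\sigma_{k+1}]$ we have $\|u\|\le\|u(\sigma_k)\|+R^{-\eps}$, and Lemma \ref{orbit} gives
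\[
\|u(\sigma_{k+1})\|\le(1-2\mu/R)\|u(\sigma_k)\|+R^{-\eps}\le R .
\]
So the step can be repeated. Since $\sigma_{k+1}-\sigma_k\ge h$, the solution exists up to time $T$.

Iterating the last inequality and using $\sigma_{k+1}-\sigma_k\le2/R$, we get
\[
\|u(t)\|\le e^{2\mu/R}e^{-\mu(t-s)}\|u^0\|+cR^{1-\eps}.
\]
We may assume $e^{2\mu/R}\le3/2$. By Young's inequality, $cR^{1-\eps}\le\frac12e^{-\mu T}\|u^0\|+c_TR_0$. This proves \eqref{diss} with $\mathcal R_T=c_TR_0$. Uniqueness, Lipschitz continuity and the convergence of the approximations follow from \eqref{diss} and Corollary \ref{max}.
\end{proof}

\section{Examples of diffusion terms: sharpness of the assumptions}\label{s7}

In this section $U=\RR$ and $\omega$ is a real fBm. Let $V^\circ$ be the space of real sequences in $V$ supported on the shells $1,4,7,\dots$. For the GOY and SABRA models, $B(u,u)=0$ on $V^\circ$, because only shells at distance one or two are multiplied. If $G$ takes values in $V^\circ$, solutions starting in $V^\circ$ stay there.

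\begin{theorem}\label{tdelta}
Consider the GOY or SABRA model with $H<1/2$ and $0\le\delta<1-2H$. There is $G\in C_b^\infty(V_{-\delta};V)$ such that the following holds almost surely. If Lipschitz paths $\omega^m$ converge to $\omega$ locally uniformly, the corresponding solutions with $u^m(0)=0$ satisfy
\[
\sup_{r\le t}\|u^m(r)\|\to\infty\quad\text{for every }t>0 .
\]
\end{theorem}

\begin{proof}
Let $n$ run over $4,7,10,\dots$. Choose $g\in C_b^\infty(\RR)$ with $g(x)=x$ on $[-1,1]$, and put
\[
\ell(u)=\sum_nn^{-1}k_n^{-2\delta}\,\Re u_n,\qquad G(u)=g(\ell(u))e_1+\sum_nn^{-1}e_n .
\]
The functional $\ell$ is continuous on $V_{-\delta}$. We have $u^m_n=O^m_n/n$, where $dO_n^m=-k_n^2O_n^mdt+d\omega^m$ and $O^m_n(0)=0$. Thus $\ell(u^m)=\sum_na_nO_n^m$ with $a_n=n^{-2}k_n^{-2\delta}$.

Since $|O_n^m(t)|\le2\sup_{r\le t}|\omega^m_{0,r}|$, we have $|\ell(u^m)|\le1$ on $[0,t]$ for small $t$ and large $m$. Then
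\[
u_1^m(t)+k_1^2\int_0^tu_1^m\,dr=\sum_na_n\int_0^tO_n^m\,d\omega^m=\sum_na_n\Big(\frac12O_n^m(t)^2+k_n^2\int_0^t(O_n^m)^2dr\Big).
\]
The lower limit of this expression as $m\to\infty$ is at least $\sup_na_nk_n^2\int_0^tO_n^2dr$, where $O_n$ is the Ornstein--Uhlenbeck process driven by $\omega$.

By scaling and the ergodicity of the fractional Ornstein--Uhlenbeck process \cite{CKM}, $k_n^{4H}\int_0^tO_n^2dr$ converges in probability to a positive constant. Since $a_nk_n^{2-4H}\to\infty$, the supremum is almost surely infinite for every rational $t>0$.
\end{proof}

For the explosive examples we need a uniform lower bound on the noise. If $H<1/2$, fix $\nu\in(0,1)$ and put $\mathsf n(R)=R^\nu$. If $H\ge1/2$, put $\nu=0$ and $\mathsf n(R)=0$. Write
\[
\Sigma=R^{-H+\nu(1/2-H)_+},\qquad J=[s,s+1/R],\qquad \Phi(t)=\mathsf n(R)\sin(\psi_0+R(t-s)).
\]

\begin{lemma}\label{lower}
Let $H\in(0,1)$ and $\eps\in(0,1)$. There are $\chi_1,\dots,\chi_M\in C_c^\infty(0,1)$ such that almost surely, for all sufficiently large real $R$, all $s\in[0,1]$ and all $\psi_0\in\RR$,
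\[
\sup_{t\in J}\Big|\int_s^te^{i\Phi}d\omega\Big|\le R^\eps\Sigma,\qquad \max_l\Big|\int_J\chi_l(R(t-s))\cos\Phi(t)\,d\omega(t)\Big|\ge R^{-\eps}\Sigma .
\]
\end{lemma}

The proof is in Section \ref{s8}. In part (b) below we use the nonlinearity
\begin{equation}\label{Bex}
B(u,v)=\Re(u_3\bar v_3)\,e_1+i(\Re u_1)v_2\,e_2-u_3(\Re v_1)\,e_3,
\end{equation}
which satisfies {\bf(B)}.

\begin{theorem}\label{tkappa}
Let $H\in(1/4,1)$ and $\kappa>\kappa_H$. Consider either

{\rm(a)} the GOY or SABRA model with arbitrary parameters, $H>1/2$ and $\delta=0$, or

{\rm(b)} the nonlinearity \eqref{Bex} and any $\delta\ge0$ with $\delta>1-2H$.

\noindent Then there are a smooth $G$ satisfying {\bf(G)} and deterministic data $u^0(R_0)$, $R_0\ge1$, such that almost surely, for all sufficiently large $R_0$, the solution starting from $u^0(R_0)$ does not exist on $[0,1]$.
\end{theorem}

\begin{proof}
Choose $\nu$, and then $\eps>0$, so that
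\begin{equation}\label{choice}
2\eps<\kappa-H+\nu(1/2-H)_+,\qquad 3\eps<1-\nu .
\end{equation}
Put $\jb x=(1+x^2)^{1/2}$, and note that $|x|\le\jb x\le1+x^2/\jb x$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1/4]$ and $\chi=1$ on $[1/3,\infty)$. The differential identities below follow from the chain rule for Lipschitz paths. They pass to the fBm by Corollary \ref{max}, since the coefficient of $d\omega$ in them converges in $C^1$.

Suppose that the solution exists on $[0,1]$. We shall find $F\in C^1([0,1])$ with $F(0)=R_0$, and a function $p\ge0$, such that
\begin{equation}\label{crit}
\dot F\ge p/c-cF,\qquad \int_Jp\,dt\ge R^\eps\quad\text{whenever $R=F(s)$ and }J\subset[0,1].
\end{equation}
This is impossible for large $R_0$. Indeed, put $s_0=0$, $R_k=F(s_k)$ and $s_{k+1}=s_k+1/R_k$. Then \eqref{crit} gives $R_{k+1}\ge R_k+R_k^\eps/c$, and hence $1/R_k\le c(R_k^{-\eps}-R_{k+1}^{-\eps})$. So $s_k\le cR_0^{-\eps}<1/2$ for all $k$, while $R_k\to\infty$.

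\smallskip
(a) Put $y=\Re u_1$, and $x_j=\Re u_{3j+1}$, $\lambda_j=k_{3j+1}^2$ for $j\ge1$. Define
\[
G(u)=\sum_j\lambda_j^\kappa\chi(y/\lambda_j)\Big(e_{3j+1}+\frac{x_j}{\jb{x_j}}e_1\Big),\qquad u^0=R_0e_1 .
\]
Only terms with $\lambda_j\le4y$ contribute, so {\bf(G)} holds. The solution stays in $V^\circ$ and has finitely many nonzero shells on $[0,1]$. The function $F=y-\sum_j(\jb{x_j}-1)$ is constant along the vector field $G$. With $p=\sum_j\lambda_jx_j^2/\jb{x_j}$ we find
\[
\dot F=p-k_1^2y\ge(1-\lambda^{-6})p-k_1^2F .
\]
Given $R=F(s)$, choose $j$ with $\lambda_j\le R<\lambda^6\lambda_j$. On $J$ we have $y\ge F\ge R/2$, so that $dx_j=-\lambda_jx_jdt+\lambda_j^\kappa d\omega$. Test this equation with $\chi_l(R(t-s))$ and integrate by parts. Lemma \ref{lower} gives
\[
R^{\kappa-H-\eps}\le cR\int_J|x_j|dt\le c\Big(1+\int_Jp\,dt\Big).
\]
By \eqref{choice}, this proves \eqref{crit}.

\smallskip
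(b) Put $y=\Re u_1$, $u_2=re^{i\psi}$, $x=\Re u_3$, and
\[
F=y-\jb x,\qquad \tilde F=r-3\jb x,\qquad \sigma=F^\kappa\cos(\mathsf n(F)\sin\psi).
\]
Take $u^0=(R_0+1)e_1+(R_0+3)e_2$ and
\[
G(u)=\chi(F)\,\chi(e^{k_2^2}r/F)\,\sigma\Big(e_3+\frac x{\jb x}(e_1+3e^{i\psi}e_2)\Big).
\]
On the support of $G$ we have $1/4\le F\le y$ and $r\ge F/c$. As $\nu<1$, all derivatives of $\mathsf n(F)\sin\psi$ of order at least one are bounded there. So {\bf(G)} holds for every $\delta$.

The functions $F$, $\tilde F$ and $\psi$ are constant along the vector field $G$. Put $p=(k_3^2+y)x^2/\jb x$. As long as both cutoffs equal one,
\begin{equation}\label{sys}
\begin{gathered}
\dot F=-k_1^2y+x^2+p,\qquad \dot{\tilde F}=-k_2^2r+3p,\qquad \dot\psi=y,\\
dx=-(k_3^2+y)x\,dt+\sigma\,d\omega .
\end{gathered}
\end{equation}
While $F$ is large, we have $x^2\le p$ and $\jb x\le1+p/F$. Consequently, for $t\le1$,
\[
p/2-2k_1^2F\le\dot F\le2p-k_1^2F,\qquad \frac d{dt}\big(e^{k_2^2t}\tilde F\big)\ge2p-c\ge\dot F .
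\]
Hence $F\ge e^{-2k_1^2}R_0$ and $r\ge\tilde F\ge e^{-k_2^2}F$. By continuity, the cutoffs equal one on all of $[0,1]$. In particular the first part of \eqref{crit} holds.

Suppose that $R=F(s)$ and $\int_Jp\,dt<R^\eps$. The preceding inequalities give
\begin{equation}\label{slow}
\int_J|\dot F|dt+\int_J(k_3^2+y)|x|dt\le cR^\eps,\qquad \int_J\big(\jb x+|\dot\psi-R|\big)dt\le cR^{\eps-1}.
\end{equation}
Take $\psi_0=\psi(s)$ in the definition of $\Phi$, and write
\[
\sigma=R^\kappa\,\Re(ge^{i\Phi}),\qquad g=(F/R)^\kappa\exp\big(i\,\mathsf n(F)\sin\psi-i\Phi\big).
\]
Then $g(s)=1$, and differentiating $g$ and using \eqref{slow} gives $\Var(g;J)\le cR^{\nu-1+\eps}$. Abbreviate $\chi_l=\chi_l(R(t-s))$. Integration by parts and the upper bound in Lemma \ref{lower} yield
\[
\Big|R^{-\kappa}\int_J\chi_l\sigma\,d\omega-\int_J\chi_l\cos\Phi\,d\omega\Big|\le cR^{\nu-1+2\eps}\Sigma .
\]
On the other hand, testing the last equation of \eqref{sys} with $\chi_l$ and using \eqref{slow} gives $|\int_J\chi_l\sigma\,d\omega|\le cR^\eps$. The lower bound in Lemma \ref{lower} now implies
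\[
R^{-\eps}\Sigma\le cR^{\eps-\kappa}+cR^{\nu-1+2\eps}\Sigma .
\]
For large $R$ this contradicts \eqref{choice}. So \eqref{crit} holds.
\end{proof}

\begin{remark}\rm
The system \eqref{sys} makes sense for every continuous path $\omega$, since $\sigma$ is of class $C^1$ in time. If $H<1/4$, then \eqref{choice} can be satisfied with $\kappa=0$, and the same proof shows that \eqref{sys} explodes although $G\in C_b^\infty$. Under {\bf(B)}, the value $H=1/4$ is therefore a threshold for global existence even with a scalar noise, for which no lift is needed.
\end{remark}

\section{Appendix}\label{s8}

\begin{proof}[Proof of Lemma \ref{lin}]
For each $n$, the function $e^{-k_n^2t}$ has total variation at most one. Hence $\sum_j\|(S(t_{j+1})-S(t_j))x\|^2\le\|x\|^2$, which is the first estimate when $\gamma=1/2$. If $\gamma>1/2$, then $\delta>0$, and the total variation of $S(\cdot)x$ in $V_{-\delta}$ is at most $\int_0^1\|\Lambda^{1-\delta}S(t)x\|dt\le c\|x\|$. The second estimate follows by applying Minkowski's inequality to the paths $t\mapsto1_{t\ge r}S(t-r)f(r)$.

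Let $\|f\|_{-1/2}\le1$. By \eqref{semi}, $\|S*f\|_C\le c\tau^{1/2}$, and for every $\gamma'\in(0,1)$
\[
\|(S*f)_{s,t}\|_{1/2-\gamma'}\le c\int_s^t(t-r)^{\gamma'-1}dr+c\int_0^s\int_{s-r}^{t-r}\sigma^{\gamma'-2}d\sigma\,dr\le c(t-s)^{\gamma'}.
\]
Taking $\gamma'=1/2$ gives continuity in $V$. Taking $\gamma'=\gamma$ gives the third estimate, since $1/2\le\gamma\le1/2+\delta$.

Let $\tn z_\alpha\le1$. By \eqref{semi}, $\|\cL z(t)\|_\sigma\le ct^{\alpha-\sigma}$ for $0\le\sigma<\alpha$. Furthermore,
\[
(\cL z-z)_{s,t}=(S(t-s)-{\rm id})\big(\cL z(s)+z_{s,t}\big)+\int_s^t\Lambda S(t-r)z_{r,t}\,dr .
\]
This shows continuity in $V$. Using $\sigma=\gamma-\delta$, we bound the norm of the right hand side in $V_{-\delta}$ by
\[
c(t-s)^\gamma\tau^{\alpha+\delta-\gamma}+c(t-s)^{\alpha+\delta}\le c(t-s)^\gamma\tau^{\alpha-\gamma}.
\]
Thus $[\cL z-z]\le c\tau^\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{euler}]
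Replacing $(G,\omega)$ by $(G/K,K\omega)$, we may assume $K=1$. Then $G_k$ is bounded in $C_b^{N+2-k}$, which gives all the estimates for $\Gamma$.

Write $a=\Gamma_{s,r}(x)=\sum_ia_i$ with $a_i=G_i(x)\omega^{(i)}_{s,r}$, and give $\omega^{(i)}$ the degree $i$. In $\Gamma_{r,t}(x+a)=\sum_kG_k(x+a)\omega^{(k)}_{r,t}$, expand $G_k$ around $x$ to order $N-k$, with integral remainder. The terms of total degree at most $N$ are
\[
\sum_{k\ge1,\ i\ge0,\ i+k\le N}G_{i+k}(x)\big(\omega^{(i)}_{s,r}\otimes\omega^{(k)}_{r,t}\big).
\]
For $i\le1$ this is the definition of $G_{k+1}$. Since $N\le3$, the only other case is $i=2$, $k=1$, where we need
\[
DG(x)[a_2]+\tfrac12D^2G(x)[a_1,a_1]=G_3(x)\big(\omega^{(2)}_{s,r}\otimes\cdot\big).
\]
This follows from the product rule and the formula for the symmetric part of $\omega^{(2)}$.

By Chen's relation these terms equal $\Gamma_{s,t}(x)-\Gamma_{s,r}(x)$. Hence $\Delta_{s,r,t}(x)$ is a finite sum of multilinear expressions of degree at least $N+1$ in the increments of $\bom$. Their coefficients are bounded in $C_b^1$ as functions of $(x,a)$. Both estimates for $\Delta$ follow.
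\end{proof}

\begin{proof}[Proof of Lemma \ref{lower}]
Take the $\chi_l$ with disjoint supports, each equal to one on some interval $I_l$. The number $M$ is chosen below. First fix $(R,s,\psi_0)$. By Lemma \ref{gauss}(ii), for each $t\in J$ the probability that $|\int_s^te^{i\Phi}d\omega|>\frac12R^\eps\Sigma$ is at most $2\exp(-R^{2\eps}/c)$.

By scaling, the vector $(Y_l)$ of integrals in the second inequality has the law of $R^{-H}(\int_0^1\chi_lf\,d\omega)_l$, where $f(t)=\cos(\mathsf n\sin(\psi_0+t))$ and $\mathsf n=\mathsf n(R)$. We claim that its covariance matrix is at least $c_M\Sigma^2\,{\rm id}$ for large $R$, with $c_M>0$.

For $H\ge1/2$ we have $f=1$, and the claim follows from the linear independence of the $\chi_l$. For $H<1/2$, restrict the integral in \eqref{gag} to the squares $I_l^2$. This reduces the claim to
\[
\iint_{I_l^2}\frac{|f(t)-f(t')|^2}{|t-t'|^{2-2H}}\,dt\,dt'\ge c_M\mathsf n^{1-2H}.
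\]
The interval $I_l$ contains a subinterval of length at least $c_M$ on which $|\cos(\psi_0+t)|\ge c_M$. There $f$ makes at least $c_M\mathsf n$ full oscillations, each of length comparable to $1/\mathsf n$. Each contributes at least $c_M\mathsf n^{-2H}$, which proves the claim. Bounding the Gaussian density, we obtain
\[
\mathbb P\big(\max_l|Y_l|<2R^{-\eps}\Sigma\big)\le C_MR^{-\eps M}.
\]

After rescaling $J$ to $[0,1]$ and integrating by parts, we see that all the integrals are $H/2$-H\"older functions of $(R,s,\psi_0,R(t-s))$. The H\"older constant is at most $C_MR^2\|\omega\|_{C^{H/2}([0,2])}$. Since $R^{-\eps}\Sigma\ge R^{-2}$, for $R\in[2^j,2^{j+1}]$ and large $j$ it suffices to check both inequalities, with a margin of a factor two, on a grid of mesh $2^{-10j/H}$. This grid has at most $2^{cj}$ points, where $c$ depends only on $H$. Choose $M>(c+1)/\eps$ and apply the Borel--Cantelli lemma.
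\end{proof}

\end{document}
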